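# A short proof of the classification of polynomial jump-diffusions on the simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuchiero, Larsson and Svaluto-Ferro classified the polynomial jump-diffusions with affine jump sizes on the unit interval and, under an extra assumption, on the unit simplex. We prove both theorems by one short elementary argument, which does not need the extra assumption. We also show that their Type 4, for which they had no example, does occur.

## 1. Known results and what is new

Filipović and Larsson [4, §6.3] classified the polynomial diffusions on the simplex. Cuchiero, Larsson and Svaluto-Ferro [1] added jumps with intensity $\lambda(x)$ and sizes $\gamma(x,y)$ that are affine in the state $x$. Their main result has two parts.

- **[1, Theorem 4.3].** On $[0,1]$, every such process has one of five explicit forms, Types 0–4.
- **[1, Theorem 6.3].** On the simplex it is of one of Types 0–3, provided that

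$$\lambda\,\gamma_k(\cdot,y)^3\text{ is a polynomial of degree at most }3\text{ for all }k\text{ and all }y\in\operatorname{supp}\mu .\tag{A}$$

Here $\mu$ is the measure governing the marks $y$.

To my knowledge the only proofs are the original ones, in Appendices D and E of [1]. They are two separate case analyses, supported by four auxiliary lemmas. The hardest part is Type 4, which needs three further subcases and a uniform trigonometric estimate (Lemma D.1). Assumption (A) was introduced to avoid this type in higher dimension.

This paper contributes the following.

1. **A simpler proof.** Section 3 proves both theorems at once and quotes no result of [1]. Its tools are unique factorization of polynomials and the convergence theorems of integration. The three subcases and Lemma D.1 are replaced by one application of Fatou's lemma to a visibly nonnegative integrand.
2. **Removal of (A).** The same proof gives the full classification in every dimension. The only additional case is Type 4 acting on two coordinates.
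3. **Existence of Type 4.** This was left open in [1, Remark 4.4].

The new idea is that every affine jump is a stochastic matrix, and so does not increase the $\ell^1$ norm on $\mathbb C^d$. At a complex pole of $\lambda$ this yields a damping factor with nonnegative real part. That factor shows that each coordinate either takes no part in the jumps or divides the numerator of $\lambda$.

Several ideas come from [1]: writing $\lambda$ as a ratio of fourth moments, testing at the boundary with polynomials, the outline of Step 4, and the use of a damping factor to pass from third to second moments. The end of Step 3 follows [4]. All of these are proved here.

## 2. Statement

Let $d\ge2$ and $\Delta=\{x\in\mathbb R_+^d:\mathbf 1^\top x=1\}$. Let $\mathrm{Pol}_n$ be the space of restrictions to $\Delta$ of polynomials of degree at most $n$.

A linear operator $\mathcal G$ is *polynomial* if $\mathcal G\,\mathrm{Pol}_n\subset\mathrm{Pol}_n$ for all $n$. Its martingale problem is *well-posed* if, for each initial law, there is a càdlàg $\Delta$-valued process $X$, unique in law, such that $f(X_t)-\int_0^t\mathcal Gf(X_s)\,ds$ is a martingale for all polynomials $f$.

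The operators to be classified have the Lévy form

$$\mathcal Gf(x)=\tfrac12\operatorname{tr}\big(a(x)\nabla^2f(x)\big)+b(x)^\top\nabla f(x)+\int\big(f(x+\xi)-f(x)-\xi^\top\nabla f(x)\big)\,\nu(x,d\xi).\tag{1}$$

Here $a(x)$ is positive semidefinite and $\nu(x,\cdot)$ is carried by $(\Delta-x)\setminus\{0\}$. The functions $a$, $b$ and $\int|\xi|^2\nu(\cdot,d\xi)$ are bounded and measurable. The right side must depend only on $f|_\Delta$. This amounts to $\mathbf 1^\top b=0$ and $a\mathbf 1=0$, as one sees by testing with $\mathbf 1^\top x-1$ and its square. The form (1) is in fact automatic; see §5.3.

The kernel has *affine jump sizes* if

$$\nu(x,A)=\lambda(x)\,\mu\{y:\gamma(x,y)\in A\setminus\{0\}\}.$$

Here $\lambda:\Delta\to\mathbb R_+$ is measurable, $\gamma(\cdot,y)$ is the affine map with coefficient vector $y$, and $\int(|y|^2\wedge1)\,d\mu<\infty$. We use the convention $0\cdot\infty=0$.

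In the list below the marks $y$ are reparametrized and $i\ne j$ are fixed indices. The measure $\mu$ is nonzero, with $\int|\gamma(x,y)|^2d\mu<\infty$ for all $x\in\Delta$. We set $\lambda=0$ where its denominator vanishes. A *form* is a homogeneous polynomial on $\mathbb R^d$.

**Type 0.** $\lambda=0$.

**Type 1.** $\lambda=1$ and $\gamma=\sum_l(y^l-e_l)x_l$, with $y^1,\dots,y^d\in\Delta$ and $y\neq(e_1,\dots,e_d)$.

**Type 2.** $\lambda=q_1(x)/x_j$ and $\gamma=(y-e_j)x_j$, with $y\in\Delta\setminus\{e_j\}$. The linear form $q_1$ is nonnegative on $\Delta$ and is not a multiple of $x_j$.

**Type 3.** $\lambda=q_2(x)/(x_j-cx_i)^2$ and $\gamma=y\,(x_j-cx_i)(e_i-e_j)$, with $c>0$ and $0<y\le1\wedge c^{-1}$. The quadratic form $q_2$ is nonnegative on $\Delta$ and is not a multiple of $(x_j-cx_i)^2$. Each of its monomials contains $x_i$ or $x_j$.

**Type 4.** $\lambda=Lx_ix_j/|(1-\alpha)x_i-\alpha x_j|^2$ and $\gamma=(y_2x_j-y_1x_i)(e_i-e_j)$, with $y\in[0,1]^2\setminus\{0\}$. Here $L>0$, $\alpha\in\mathbb C\setminus\mathbb R$, $|2\alpha-1|<1$, and

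$$\int y_1\,d\mu=\int y_2\,d\mu=\infty,\qquad \int\big(y_2(1-\alpha)-y_1\alpha\big)^n d\mu=0\quad(n\ge2).\tag{2}$$

A *rate matrix* is a matrix with nonnegative off-diagonal entries and zero column sums. Put $E_{kl}=(e_k-e_l)(e_k-e_l)^\top$.

**Theorem 1.** *Let $\mathcal G$ be as in (1), with affine jump sizes. Then $\mathcal G$ is polynomial and its martingale problem is well-posed if and only if the following hold.*

*(i) The kernel $\nu$ is of one of Types 0–4.*

*(ii) $b(x)=Bx$ for a rate matrix $B$, and $\int\xi_k\,\nu(x,d\xi)\le(Bx)_k$ whenever $x\in\Delta$ and $x_k=0$.*

*(iii) For some constants $A_{kl}\ge0$, the matrix $a(x)$ equals*

$$\sum_{k<l}A_{kl}\,x_kx_l\,E_{kl},\tag{3}$$

*plus, in Type 3 only, the term $1_{\{x_j=cx_i\}}\,q_2(x)\big(\int y^2d\mu\big)E_{ij}$.*

The classification is the "only if" part, proved in Section 3. Section 4 translates it into the two statements of [1]. Section 5 contains the "if" part and other complements, none of which is used in Section 3.

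## 3. Proof of the classification

Multiplying monomials by powers of $\mathbf 1^\top x$, we identify $\mathrm{Pol}_n$ with the forms of degree $n$. We use the following fact.

**(F)** If $\ell=x_j-cx_i$ with $c\ge0$, then a form that vanishes on $\Delta\cap\{\ell=0\}$ is divisible by $\ell$.

Indeed, substituting $x_j=cx_i$ gives a polynomial in the other variables that vanishes on an orthant, and is therefore zero.

### Step 1. Moments and boundary conditions

For a multi-index $\mathbf n$, the binomial expansion shows that $m_{\mathbf n}(x)=\mathcal G[(\cdot-x)^{\mathbf n}](x)$ lies in $\mathrm{Pol}_{|\mathbf n|}$. By (1), this says that

$$b_k\in\mathrm{Pol}_1,\qquad a_{kl}+\int\xi_k\xi_l\,\nu(\cdot,d\xi)\in\mathrm{Pol}_2,\qquad \int\xi^{\mathbf n}\nu(\cdot,d\xi)\in\mathrm{Pol}_{|\mathbf n|}\quad(|\mathbf n|\ge3).\tag{4}$$

Let $x\in\Delta$ have $x_k=0$, and start $X$ at $x$. The polynomial $f=x_k(1-x_k)^n$ is nonnegative on $\Delta$ and vanishes at $x$. Hence $\mathcal Gf(x)=\lim_{t\downarrow0}\mathbb Ef(X_t)/t\ge0$, that is,

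$$n\,a_{kk}(x)+\int\xi_k\big(1-(1-\xi_k)^n\big)\,\nu(x,d\xi)\le b_k(x).$$

Here $0\le\xi_k\le1$, so letting $n\to\infty$ gives

$$a_{kk}(x)=0,\qquad 0\le\int\xi_k\,\nu(x,d\xi)\le b_k(x)\qquad(x_k=0).\tag{5}$$

Write $b=Bx$. Then $B_{kl}=b_k(e_l)\ge0$ for $k\neq l$, and $\mathbf 1^\top B=0$. This proves (ii).

### Step 2. The denominator of the intensity

If $\nu\equiv0$ we have Type 0, so suppose $\nu\not\equiv0$. On $\Delta$ we can write $\gamma(x,y)=Yx$, where $Y$ is the matrix with columns $\gamma(e_l,y)$. Regard $\mu$ as a measure on matrices, and discard its mass at $Y=0$.

By (4), $r(x)=\int|\xi|^4\nu(x,d\xi)$ is a nonzero quartic form. So $\lambda>0$ on a countable dense subset of $\Delta$. At each point $x$ of that subset, $x+Yx\in\Delta$ for almost every $Y$. By continuity, $I+Y$ maps $\Delta$ into $\Delta$ for almost every $Y$. Thus almost every $Y$ is a nonzero rate matrix with entries in $[-1,1]$, and $\int|Y|^2d\mu<\infty$.

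The real zero set of the form $p(x)=\int|Yx|^4d\mu$ is the proper linear subspace

$$K=\{x\in\mathbb R^d:Yx=0\text{ for almost every }Y\}.$$

On $\Delta\cap K$ the kernel $\nu$ vanishes, whatever the value of $\lambda$. Write $r/p=N/D$ with coprime forms $N,D$ of equal degree. Then $D$ divides $p$, so $D$ has no real zero outside $K$. Moreover $\lambda=N/D$ on the dense subset $\Delta\setminus K$ of $\Delta$.

For $|\mathbf n|\ge3$ we obtain the identity of forms $D\,m_{\mathbf n}=N\int(Yx)^{\mathbf n}d\mu$. Hence

$$D\ \text{ divides }\ \int(Yx)^{\mathbf n}\,d\mu\qquad(|\mathbf n|\ge3).\tag{6}$$

For some $k$ we have $\int Y_{kk}^3\,d\mu<0$, so the cubic $\int(Yx)_k^3\,d\mu$ is nonzero. Therefore $\deg D\le3$.

If $D$ is constant, absorb the constant $N/D$ into $\mu$. This gives Type 1, with $y^l=e_l+Ye_l$.

### Step 3. The diffusion matrix

**Lemma.** *Suppose that $\int\xi\xi^\top\nu(x,d\xi)=1_{\{x\notin K\}}Q(x)$ on $\Delta$, where $K$ is a proper subspace and $Q$ is a matrix of quadratic forms. Then $a=a^0+1_KQ$ with $a^0$ of the form (3). Moreover $Q_{kk}=0$ on $\Delta\cap K\cap\{x_k=0\}$.*

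*Proof.* By (4), $a^0:=a-1_KQ=(a+\int\xi\xi^\top d\nu)-Q$ is quadratic. Off $K$, the matrices $a^0$ and $Q$ are positive semidefinite and $a^0\mathbf 1=0$. By continuity this holds on all of $\Delta$.

On the face $x_k=0$, (5) gives $a^0_{kk}+1_KQ_{kk}=0$. So both terms vanish there, and with them the whole $k$th row of $a^0$. By (F) and symmetry, $a^0_{kl}=-A_{kl}x_kx_l$ for $k\ne l$. The relation $a^0\mathbf 1=0$ determines the diagonal, and $A_{kl}=4a^0_{kk}\big(\frac{e_k+e_l}2\big)\ge0$. ∎

This proves (iii) in Type 0, with $Q=0$ and $K=\{0\}$. It also proves (iii) in Type 1, where $Q=\int(Yx)(Yx)^\top d\mu$ vanishes on $K$. From now on $D$ is not constant.

### Step 4. If $K$ is a hyperplane, the type is 2 or 3

Let $K=\ker\ell$. For almost every $Y$ we have $Yx=\ell(x)H$, where $H=H(Y)\ne0$ and $\mathbf 1^\top H=0$.

Now $H_k\,\ell(e_l)=Y_{kl}\ge0$ for $k\ne l$. So if $\ell(e_l)>0$, then $H_l$ is the unique negative entry of $H$. If $\ell(e_l)<0$, it is the unique positive entry. Thus $\ell$ has at most one coefficient of each sign, and we may normalize it to $\ell=x_j-cx_i$ with $c\ge0$. Then $H_j<0$.

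The cubic $m_{3e_j}=\lambda\,\ell^3\int H_j^3\,d\mu$ vanishes on $\Delta\cap K$. By (F), $\lambda=q_2/\ell^2$ on $\Delta\setminus K$ for a quadratic form $q_2$. This form is nonnegative on $\Delta$, and it is not a multiple of $\ell^2$ because $D$ is not constant. The Lemma applies with $Q=q_2\int HH^\top d\mu$, and shows that $q_2=0$ on $\Delta\cap K\cap\{x_j=0\}$.

- If $c=0$, then $q_2=x_jq_1$ by (F), so $Q$ vanishes on $K$. Also $y:=e_j+H=e_j+Ye_j$ lies in $\Delta\setminus\{e_j\}$. This is Type 2, and (iii) holds.
- If $c>0$, then $H=y(e_i-e_j)$, where $0<y=Y_{ij}\le1$ and $cy=Y_{ji}\le1$. Since $q_2$ vanishes on $\Delta\cap\{x_i=x_j=0\}$, each of its monomials contains $x_i$ or $x_j$. This is Type 3, and $1_KQ$ is the extra term in (iii).

### Step 5. If $K$ has codimension at least two, the type is 4

**A complex zero of $D$.** Take $u,v\in\mathbb R^d$ linearly independent modulo $K$, with $u_kv_l\ne u_lv_k$ for all $k\ne l$. Such pairs are dense in $\mathbb R^{2d}$.

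The real polynomial $s\mapsto D(u+sv)$ has degree $\deg D\in\{1,2,3\}$ and no real root. Hence $\deg D=\deg N=2$, and $D(z)=0$ for some $z=u+sv$ with $s\notin\mathbb R$. For $k\ne l$,

$$\operatorname{Im}(\bar z_kz_l)=(u_kv_l-u_lv_k)\operatorname{Im}s\ne0 .$$

In particular no coordinate of $z$ vanishes.

**A damping factor.** Put $Z=\sum_k\bar z_k(Yz)_k/|z_k|$. Since $Y$ is a nonzero rate matrix,

$$\operatorname{Re}Z=\sum_{k\ne l}Y_{kl}\Big(\frac{\operatorname{Re}(\bar z_kz_l)}{|z_k|}-|z_l|\Big)<0 .$$

So for $t>0$ the function $h_t=1-e^{tZ}$ satisfies

$$|h_t|\le2,\qquad \operatorname{Re}h_t\ge0,\qquad h_t\to1\ \text{ as }t\to\infty .$$

For $|\mathbf n|\ge1$ we may compute $\int(Yz)^{\mathbf n}h_t\,d\mu$ by expanding the exponential, because for fixed $t$ the partial sums of the integrand are uniformly $O(|Y|^2)$. As $Z$ is linear in $Yz$, only moments of $Yz$ of order greater than $|\mathbf n|$ appear.

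By (6), all moments of $Yz$ of order at least three vanish. So $\int(Yz)^{\mathbf n}h_t\,d\mu=0$ for $|\mathbf n|=2$. Letting $t\to\infty$, we conclude that

$$\int(Yz)^{\mathbf n}\,d\mu=0\qquad(|\mathbf n|\ge2).\tag{7}$$

The same expansion with $\mathbf n=e_k$ now gives

$$\sum_l z_l\int Y_{kl}\,h_t\,d\mu=0\qquad\text{for all }k\text{ and all }t>0.\tag{8}$$

**A dichotomy.** Call the index $k$ *active* if $\int Y_{kl}\,d\mu=\infty$ for some $l\ne k$.

*If $k$ is active, then $x_k$ divides $N$.* Let $x\in\Delta$ have $x_k=0$ and all other coordinates positive. Then $\int(Yx)_k\,d\mu=\infty$. So $x\notin K$, and (5) forces $\lambda(x)=0$, that is, $N(x)=0$. Continuity and (F) give the claim.

*If $k$ is not active, then row $k$ and column $k$ of $Y$ vanish almost everywhere.* Divide (8) by $z_k$ and take real parts. Since $Y_{kk}\le0$,

$$\int|Y_{kk}|\operatorname{Re}h_t\,d\mu\le2\sum_{l\ne k}\frac{|z_l|}{|z_k|}\int Y_{kl}\,d\mu<\infty .$$

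By Fatou's lemma, $Y_{kk}$ is integrable too. We may therefore let $t\to\infty$ in (8), and the imaginary part gives $\sum_lv_l\int Y_{kl}\,d\mu=0$. This holds for a dense set of vectors $v$, so $\int Y_{kl}\,d\mu=0$ for all $l$. Each $Y_{kl}$ has constant sign, so row $k$ vanishes. In a rate matrix, $Y_{kk}=0$ forces column $k$ to vanish as well.

**Conclusion.** Some off-diagonal entry $Y_{ij}$ is nonzero on a set of positive measure, so $i$ and $j$ are both active. As $\deg N=2$, the form $N$ is a multiple of $x_ix_j$, and no other index is active. With $y_1=Y_{ji}$ and $y_2=Y_{ij}$ we get

$$Yx=(y_2x_j-y_1x_i)(e_i-e_j),\qquad\int y_1\,d\mu=\int y_2\,d\mu=\infty,\qquad K=\{x_i=x_j=0\}.$$

Since $z_i/z_j\notin\mathbb R$, we can rescale $z$ so that $(z_i,z_j)=(\alpha,1-\alpha)$ with $\alpha\notin\mathbb R$. Then (7) gives the moment identities in (2).

The form $D$ divides $p$, so it depends only on $x_i$ and $x_j$. Thus $D$ and $\int(y_2x_j-y_1x_i)^2d\mu$ are real binary quadratic forms that vanish at $(\alpha,1-\alpha)$. Both are therefore multiples of $|(1-\alpha)x_i-\alpha x_j|^2$. This gives the stated $\lambda$. It also shows that the Lemma applies with $Q$ a multiple of $x_ix_jE_{ij}$. This $Q$ vanishes on $K$, so (iii) holds.

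It remains to locate $\alpha$. Put $w=\alpha/(1-\alpha)\notin\mathbb R$, so that $\int(y_2-wy_1)^n d\mu=0$ for $n\ge2$. The imaginary part for $n=2$ gives

$$\operatorname{Re}w\int y_1^2\,d\mu=\int y_1y_2\,d\mu .$$

If $\operatorname{Re}w\le0$, then $\operatorname{Re}w=0$ and $y_1y_2=0$ almost everywhere. The real part for $n=3$ then gives $\int y_2^3\,d\mu=0$, which is false. Hence $\operatorname{Re}w>0$. Equivalently $\operatorname{Re}\alpha>|\alpha|^2$, which is $|2\alpha-1|<1$.

This is Type 4, and the classification is proved. ∎

## 4. The two theorems of [1]

Only a change of notation is needed.

**The interval ([1, Theorem 4.3]).** Take $d=2$, write $(x_1,x_2)=(x,1-x)$, and keep first components. Then (3) becomes $Ax(1-x)$. The drift is $\kappa(\theta-x)$, with $\kappa\theta=B_{12}$ and $\kappa(1-\theta)=B_{21}$, where $\kappa\ge0$ and $\theta\in[0,1]$. The inequalities in (ii) become the boundary conditions of [1]:

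$$\kappa\theta\ge\lambda(0)\int\gamma(0,y)\,d\mu,\qquad \kappa(1-\theta)\ge-\lambda(1)\int\gamma(1,y)\,d\mu .$$

In Types 3 and 4 we may take $(i,j)=(1,2)$, since exchanging $i$ and $j$ only reparametrizes the kernel. The types then read as follows.

- **Type 1.** $\lambda=1$ and $\gamma=-y_1x+y_2(1-x)$, with $y\in[0,1]^2\setminus\{0\}$.
- **Type 2.** For $j=1$ we have $\gamma=-xy$ with $y\in(0,1]$, and $q_1>0$ at $x=0$. Rescaling $\mu$ gives $\lambda=(1+qx)/x$ with $q\ge-1$. The case $j=2$ is the mirror image.
- **Type 3.** Put $x^*=1/(1+c)$ and take $(1+c)y$ as the new mark. Then $\gamma=-(x-x^*)y$ with $0<y\le(x^*\vee(1-x^*))^{-1}$, and $\lambda=q(x)/(x-x^*)^2$. The polynomial $q$ has degree at most two, is nonnegative on $[0,1]$, and is not a multiple of $(x-x^*)^2$. Hence $q(x^*)>0$. The extra diffusion term is $1_{\{x=x^*\}}\,q(x^*)\int y^2d\mu$.
- **Type 4.** $\lambda=Lx(1-x)/|x-\alpha|^2$ and $\gamma=-y_1x+y_2(1-x)$, with $|2\alpha-1|<1$ and (2).

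Together with Type 0, these are exactly the types of [1, §4].

**The simplex ([1, Theorem 6.3]).** Our proof changes the given $(\lambda,\gamma,\mu)$ only by discarding null jumps, relabelling marks, moving a constant from $\lambda$ to $\mu$, and altering $\lambda$ on $K$. So under (A), the function $\lambda\gamma_i(\cdot,y)^3$ still agrees with a polynomial off $K$ for almost every $y$.

This fails in Type 4. At $(x_i,x_j)=(\alpha,1-\alpha)$ the denominator vanishes, while the numerator $Lx_ix_j(y_2x_j-y_1x_i)^3$ does not. So (A) leaves Types 0–3, which are the types of [1, §6].

The boundary conditions listed there follow from (ii):

- In Type 1, taking $x=e_l$ gives $B_{kl}\ge\int y^l_k\,d\mu$ for $l\ne k$.
- In Type 2, for $k\ne j$ and $l\ne k$, letting $x\to e_l$ within $\{x_k=0,\ x_j>0\}$ gives $B_{kl}\ge q_1(e_l)\int y_k\,d\mu$.
- In Type 3, the condition of [1] is (ii) itself.

## 5. Complements

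### 5.1. The converse in Theorem 1

This is the standard verification, as in [1, 2, 4]. Assume (i)–(iii).

The denominator of $\lambda$ divides $\int\gamma^{\mathbf n}d\mu$ for $|\mathbf n|\ge2$; in Type 4 this follows from (2). In Type 3, the extra term in (iii) supplies the missing values of the second moments on $\{x_j=cx_i\}$. Hence (4) holds. Taylor's formula gives $\mathcal Gf=\sum_{|\mathbf n|\ge1}m_{\mathbf n}\,\partial^{\mathbf n}f/\mathbf n!$, so $\mathcal G$ is polynomial.

Next let $f$ attain its minimum over $\Delta$ at $x$, and put $J=\{k:x_k=0\}$. Then $\partial_kf(x)\ge\partial_lf(x)$ for all $k$ and all $l\notin J$. After subtracting a multiple of $\mathbf 1^\top x-1$ from $f$, we have $\partial_lf(x)=0$ for $l\notin J$ and $\partial_kf(x)\ge0$ for $k\in J$.

The Hessian of $f$ at $x$ is positive semidefinite on the subspace $\{v:\mathbf 1^\top v=0,\ v_k=0\text{ for }k\in J\}$. By (iii), this subspace contains the range of $a(x)$. For the extra term in Type 3, note that it vanishes unless $x_i,x_j>0$. Using (ii), we get

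$$\mathcal Gf(x)=\tfrac12\operatorname{tr}\big(a\nabla^2f\big)(x)+\sum_{k\in J}\partial_kf(x)\Big(b_k(x)-\int\xi_k\,\nu(x,d\xi)\Big)+\int\big(f(x+\xi)-f(x)\big)\nu(x,d\xi)\ge0 .$$

We now use the classical existence theorem [3, Theorem 4.5.4 and Remark 4.5.5]. Let $E$ be a compact metric space and $\mathcal G$ a densely defined linear operator on $C(E)$. Suppose that $\mathcal G1=0$ and that $\mathcal Gf\ge0$ at every minimum point of $f$. Then the martingale problem has a càdlàg $E$-valued solution for every initial law.

For uniqueness, let $X$ be any solution. On the finite-dimensional space $\mathrm{Pol}_n$, the martingale property is a linear differential equation for conditional moments. Its solution is $\mathbb E[f(X_{s+t})\mid\mathcal F_s]=(e^{t\mathcal G}f)(X_s)$. Iterating determines all mixed moments of $X$. These determine its law because $\Delta$ is compact. ∎

### 5.2. Type 4 exists

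**Theorem 2.** *For every $\alpha\in\mathbb C\setminus\mathbb R$ with $|2\alpha-1|<1$, there is a measure $\mu$ on $(0,1]^2$ that satisfies $\int|y|^2d\mu<\infty$ and (2).*

*Proof.* The point $\alpha$ lies inside the circle with diameter $[0,1]$. So $-\alpha$ and $1-\alpha$ span a cone of opening $\pi\beta$ with $\frac12<\beta<1$. Let $\omega$ be the unit vector bisecting this cone, and put

$$\zeta(t)=\varepsilon\,\omega\,(1+\mathrm it)^{-\beta},\qquad t\in\mathbb R,$$

using the principal branch. Then $\zeta(t)$ lies in the open cone and $|\zeta(t)|\le\varepsilon$. For small $\varepsilon>0$ we can therefore write $\zeta(t)=y_2(t)(1-\alpha)-y_1(t)\alpha$ with $y(t)\in(0,1]^2$. Let $\mu$ be the image of Lebesgue measure under $t\mapsto y(t)$.

Since $|y(t)|$ is comparable to $(1+t^2)^{-\beta/2}$ and $2\beta>1$, we have $\int|y|^2d\mu<\infty$. For $n\ge2$ we have $n\beta>1$, so

$$\int_{\mathbb R}(1+\mathrm it)^{-n\beta}\,dt=\left[\frac{(1+\mathrm it)^{1-n\beta}}{\mathrm i(1-n\beta)}\right]_{-\infty}^{\infty}=0 .$$

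As $t\to\pm\infty$, the direction of $\zeta(t)$ tends to the two edges of the cone. So one of $y_1,y_2$ is comparable to $|t|^{-\beta}$ at $+\infty$, and the other at $-\infty$. Since $\beta<1$, neither is integrable. ∎

In Type 4 we have $\int\xi_k\,\nu(x,d\xi)=0$ whenever $x_k=0$, so (ii) holds for every rate matrix $B$. By Theorem 1, these measures give polynomial jump-diffusions of Type 4 in every dimension.

### 5.3. The Lévy form is automatic

The phrase "the associated jump kernel" in [1] refers to the fact that a polynomial operator with a well-posed martingale problem has the form (1); see [1, Theorem 2.8]. For completeness we prove this by the classical Lévy–Khintchine compactness argument.

Start $X$ at $x$, and let $\pi_t$ be $1/t$ times the law of $X_t-x$. Then $\int(f(x+\xi)-f(x))\,\pi_t(d\xi)\to\mathcal Gf(x)$ as $t\downarrow0$. Consider the images of $|\xi|^2\pi_t(d\xi)$ under $\xi\mapsto(\xi,\xi/|\xi|)$. They have bounded mass and are carried by the compact set

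$$\{(\xi,\eta):\ \xi\in\Delta-x,\ |\eta|=1,\ \xi=|\xi|\eta\}.$$

Let $\rho$ be a weak limit point as $t\downarrow0$. Write $f(x+\xi)-f(x)-\xi^\top\nabla f(x)=\xi^\top R(\xi)\xi$, with $R$ polynomial and $R(0)=\frac12\nabla^2f(x)$. With $b_k=\mathcal Gx_k$ we obtain

$$\mathcal Gf(x)=b(x)^\top\nabla f(x)+\int\eta^\top R(\xi)\,\eta\;d\rho .$$

This is (1), with $a(x)=\int_{\{\xi=0\}}\eta\eta^\top d\rho$ and with $\nu(x,\cdot)$ the $\xi$-marginal of $1_{\{\xi\ne0\}}|\xi|^{-2}\rho$.

The moments of $|\xi|^4\nu(x,d\xi)$ are polynomials in $x$ determined by $\mathcal G$. By Weierstrass approximation, $\nu$ is unique and measurable in $x$, and hence so is $a$. Finally, $\operatorname{tr}a+\int|\xi|^2d\nu$ is a polynomial, so both of its nonnegative terms are bounded. ∎
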